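\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\newcommand\C{{\mathbb C}}
\newcommand\R{{\mathbb R}}
\newcommand\Z{{\mathbb Z}}
\newcommand\D{{\mathbb D}}
\newcommand\T{{\mathbb T}}
\newcommand\Half{{\mathbb H}}
\newcommand\Q{{\mathbf Q}}
\newcommand\bS{{\mathbf S}}
\newcommand\bW{{\mathbf W}}
\newcommand\bP{{\mathbf P}}
\newcommand\bB{{\mathbf B}}
\newcommand\bR{{\mathbf R}}
\newcommand\cc{{\mathbf c}}
\newcommand\bt{{\tilde b}}
\newcommand\sm{\smallsetminus}
\newcommand\p{\partial}
\newcommand\eps{\varepsilon}
\newcommand\SLEk{SLE$_\kappa$}
\DeclareMathOperator{\fl}{fl}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{Reversed radial SLE for all $\kappa$\\and the annulus partition function}
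\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For $\kappa\le4$, Field and Lawler expressed the Radon--Nikodym derivative of reversed radial \SLEk\ with respect to whole-plane \SLEk\ through a normalized Brownian loop measure and the crossing annulus partition function. We extend their formula to every $\kappa>0$. We also compute the partition function as a single integral of theta functions. For $\kappa\le4$ this evaluates, by analytic continuation, the function constructed by Lawler and by Zhan. The answer is analytic across $\kappa=4$ but not across $\kappa=8$.
\end{abstract}

\section{Introduction}

The Schramm--Loewner evolution (SLE)~\cite{Schramm} is defined by growing a curve from one of its endpoints, and the definition says little about how the curve looks from the other end. Radial SLE runs from a boundary point to an interior point. Its reversal therefore starts in the interior, and the natural object to compare it with is whole-plane SLE. This comparison has been made for $\kappa\le4$, when the curves are simple. Here we make it for all $\kappa>0$.

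We use the parameters
\[
b=\frac{6-\kappa}{2\kappa},\qquad \bt=\frac{(\kappa-2)\,b}4,\qquad \cc=(3\kappa-8)\,b,\qquad \beta=1-\frac4\kappa .
\]
Let $D\subsetneq\C$ be a simply connected domain containing $0$, let $\psi:D\to\D$ be conformal with $\psi(0)=0<\psi'(0)$, and let $w$ be a point near which $\p D$ is analytic. We regard radial \SLEk\ as a measure $\mu_D(w,0)$ of total mass $\Psi_D(w,0)=\psi'(0)^{\bt}\,|\psi'(w)|^b$. We write $\mu_D(0,w)$ for its time reversal and $\mu_\C(0,\infty)$ for whole-plane \SLEk. If $\gamma$ is a curve from $0$, then $\gamma_t$ is its initial segment, and $K_t$ is the union of $\gamma_t$ with the bounded components of its complement.

For $\kappa\le4$, Zhan~\cite{ZhanWP} described $\mu_D(0,w)$ as a Loewner process whose drift is given by a Feynman--Kac formula. In the same range, Lawler~\cite{L11} defined SLE across an annulus by conformal restriction and showed that its partition function is finite. Field and Lawler~\cite{FL} then proved that the normalized loop measure
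\[
\Lambda^*(V_1,V_2)=\lim_{\eps\downarrow0}\bigl[\Lambda(V_1,V_2;\{|z|>\eps\})-\log\log(1/\eps)\bigr]
\]
exists and is M\"obius invariant for disjoint nonpolar closed subsets $V_1,V_2$ of the sphere. Here $\Lambda(V_1,V_2;U)$ is the Brownian loop measure of the loops in $U$ that meet both sets. With it they proved formula~\eqref{main} below for $\kappa\le4$ \cite[Theorem~1.2]{FL}.

These arguments need simple curves. When $\kappa>4$ the curve touches the boundary, so restriction no longer defines SLE in an annulus, and the reversed curve first meets $\p D$ at a point other than $w$. Whole-plane SLE is still reversible, by Miller and Sheffield~\cite{IG4} for $\kappa\le8$ and by Ang and Yu~\cite{AY} for $\kappa>8$. That determines the average of $\mu_D(0,w)$, normalized, over a certain random domain. Our first theorem determines it in each domain.

Let $\T=\R/2\pi\Z$ and $S_r=\{0<\im z<r\}/2\pi\Z$. Suppose $A$ is a conformal annulus with $z,w$ on different boundary components, and $\phi:A\to S_r$ is conformal with $\phi(z)$ real. Given a function $Z$ on $(0,\infty)\times\T$, put
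\begin{equation}\label{PsiA}
\Psi_A(z,w)=|\phi'(z)|^b\,|\phi'(w)|^b\,Z(r,\theta),\qquad \theta=\re\,[\phi(w)-\phi(z)].
\end{equation}
In a ratio of partition functions the derivatives at a common rough boundary point cancel; see~\eqref{density} for the resulting expression.

\begin{theorem}\label{thm1}
For every $\kappa>0$ there is a smooth positive function $Z$ with the following property. Let $D$ and $w$ be as above, and let $T$ be a stopping time at which $\gamma_T$ is not a single point. On the event $\{\gamma_T\subset D\}$, reversed radial \SLEk\ is absolutely continuous with respect to whole-plane \SLEk\ up to time $T$, and
\begin{equation}\label{main}
\frac{d\mu_D(0,w)}{d\mu_\C(0,\infty)}(\gamma_T)
=\exp\Bigl\{\frac\cc2\Lambda^*(K_T,\C\sm D)\Bigr\}\,
\frac{\Psi_{D\sm K_T}(\gamma(T),w)}{\Psi_{\C\sm K_T}(\gamma(T),\infty)} .
\end{equation}
\end{theorem}

For $\kappa\le4$, comparison with~\cite{FL} shows that $\Psi_A$ is a constant multiple of Lawler's partition function. To state its value, we use the theta functions
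\[
\Theta(r,x)=2\sum_{n\ge0}(-1)^ne^{-(n+\frac12)^2r}\sin\bigl((n+\tfrac12)x\bigr),\qquad
\Theta_I(r,x)=\sum_{n\in\Z}(-1)^ne^{-n^2r+inx}.
\]
Primes will denote derivatives in the space variable. Let
\begin{gather*}
k(r,x,z)=\frac{\Theta'(r,0)\,\Theta_I(r,x)}{\Theta(r,z)\,\Theta_I(r,x-z)},\qquad
G(r)=r^{\cc/2}\,\Theta'(r,0)^{4\bt},\\
F(r,x)=\sum_{n\in\Z}e^{-\kappa n^2r/2}\cos(n\alpha)\cos(nx),\qquad
\alpha=\frac\pi2\bigl(\min\{\kappa,8\}-4\bigr).
\end{gather*}

\begin{theorem}\label{thm2}
If $\kappa>4$, then
\begin{equation}\label{closed}
Z(r,x)=\frac{\Gamma(1-2/\kappa)^2}{2\pi\,\Gamma(1-4/\kappa)}\,
\frac{G(r)}{\Theta_I(r,x)^{2/\kappa}}
\int_0^{2\pi}k(r,x,z)^{4/\kappa}\,F(r,x-2z)\,dz .
\end{equation}
Moreover, $Z(r,x)$ is real analytic in $\kappa\in(0,8)$, so for $\kappa\le4$ it is the analytic continuation of~\eqref{closed} from $(4,8)$.
\end{theorem}

When $4/\kappa$ is not an integer, the continuation amounts to taking the Hadamard finite part of the integral. For $\kappa>4$ the number $\alpha$ has a geometric meaning: as the reversed curve makes its first approach to $\p D$, the angle $\theta$ between its tip and $w$ converges to $\pm\alpha$ modulo $2\pi$. We do not describe the curve after that time.

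Theta-function integrals of this kind were shown to solve the annulus null-vector equation, with both marked points on one boundary component, by Byun, Kang and Tak~\cite{BKT}. Such an integral also appears in Miller and Werner's treatment of the SLE$_6$ annulus crossing probability~\cite{MW}. The equation has infinitely many positive solutions, and the work in Theorem~\ref{thm2} lies in finding the right one. A different non-simple SLE in the annulus, a space-filling loop, was constructed recently in~\cite{DHTY}.

The paper is organized as follows. Sect.~\ref{sec:prelim} collects facts about Loewner chains in annuli and about SLE. In Sect.~\ref{sec:rn} we deduce Theorem~\ref{thm1} from whole-plane reversibility. In Sect.~\ref{sec:bdry} we find the limiting angle. In Sect.~\ref{sec:pf} we show that this angle determines $Z$, and prove Theorem~\ref{thm2}.

\section{Preliminary results}\label{sec:prelim}

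One-dimensional Brownian motions and bridges have variance $\kappa$ per unit time, except that $B$ denotes a standard one. Constants $c,C$ may change from line to line.

\subsection{Theta functions}

Let $H=2\Theta'/\Theta$ and $H_I=2\Theta_I'/\Theta_I$. The following facts are classical; see~\cite[Sect.~2]{ZhanWP}. Both theta functions solve $\p_rf=f''$. We have $H(r,x+ir)=H_I(r,x)-i$ and
\[
H(r,x)=\frac2x+e(r)\,x+O(x^3),\qquad e(r)=\tfrac23\,\p_r\log\Theta'(r,0).
\]
As $r\to\infty$, $H_I$ and its derivatives are $O(e^{-r})$ on every horizontal strip, and $G(r)\sim r^{\cc/2}e^{-\bt r}$. Finally,
\begin{equation}\label{WV}
W(r,x):=H_I'(r,x)+\frac1r=\frac{\pi^2}{r^2}\,V\Bigl(\frac{\pi^2}r,\frac{\pi x}r\Bigr),
\end{equation}
where
\[
V(s,y)=\sum_{n\in\Z}V_0(y-2ns),\qquad V_0(y)=\tfrac12\cosh^{-2}(y/2).
\]

\subsection{Loewner chains in a domain}

A \emph{chain} is a whole-plane Loewner chain $(K_t)$ growing from $0$, with a continuous driving function $\xi_t\in\T$. We parametrize it by the logarithm of its capacity, so that time starts at $-\infty$. Let $g_t:\C\sm K_t\to\Half/2\pi\Z$ be conformal with $g_t(z)=i\log z-it+o(1)$ at infinity. Then $\p_tg_t=\cot((g_t-\xi_t)/2)$. Whole-plane \SLEk\ is the chain driven by a stationary Brownian motion on $\T$.

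Fix $D$ and a prime end $w$. While $K_t\subset D$, let $\phi_t:D\sm K_t\to S_r$ be the conformal map with $\phi_t(w)=ir$, and set
\[
h_t=\phi_t\circ g_t^{-1},\qquad a=h_t'(\xi_t),\qquad h''=h_t''(\xi_t),\qquad \theta=-h_t(\xi_t).
\]
The modulus $r$ decreases from $\infty$, and tends to $0$ as $K_t$ approaches $\p D$. Let $\tau_r$ be the time at which it equals $r$. We call the function $r\mapsto\theta_r$ the \emph{profile} of the chain in $(D,w)$. It is conformally invariant. The annulus Loewner equation~\cite{ZhanAnn,ZhanWP} reads
\begin{equation}\label{annL}
\p_tr=-a^2,\qquad \p_t\phi_t=a^2\,[H(r,\phi_t+\theta)-H_I(r,\theta)].
\end{equation}
In the time $r$, the function $\phi-ir$ thus solves an ODE with locally $O(e^{-r})$ Lipschitz constant, and it tends to $i\log(\psi/\psi(w))$ as $r\to\infty$. Hence \emph{the profile determines the chain}. Differentiating~\eqref{annL} at $w$ gives
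\begin{equation}\label{J}
|(\phi_t\circ\psi^{-1})'(\psi(w))|=J_r:=\exp\int_r^\infty H_I'(r',\theta_{r'})\,dr' .
\end{equation}

From~\eqref{annL} we get
\[
\p_th_t(z)=a^2\,[H(r,h_t(z)+\theta)-H_I(r,\theta)]-h_t'(z)\cot\bigl((z-\xi_t)/2\bigr).
\]
Expanding at $z=\xi_t$ yields
\begin{equation}\label{hdot}
\begin{aligned}
(\p_th_t)(\xi_t)&=-3h''-a^2H_I(r,\theta),\\
(\p_th_t')(\xi_t)&=\frac{(h'')^2}{2a}-\frac43h_t'''(\xi_t)+a^3e(r)+\frac a6 .
\end{aligned}
\end{equation}
For each $r_0>0$ there is $C$, independent of the chain and of $D$, such that
\begin{equation}\label{hest}
|\log a|+|h''|\le Ce^{-r},\qquad r\ge r_0 .
\end{equation}
Indeed, $f=h_t^{-1}$ extends by reflection to a univalent function on $|\im z|<r$ that commutes with translation by $2\pi$. By the distortion theorem, $f''/f'$ is bounded on $|\im z|\le r-r_0/2$. It is periodic with mean zero, so it is $O(e^{-r})$ on $\R$. Since $f'$ has mean one, \eqref{hest} follows.

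\subsection{A reference measure}

Let $\bS$ be the law of the diffusion on $\T$ with generator $\frac\kappa2\p_x^2+H_I(r,x)\,\p_x$, run in the direction of decreasing $r$ from $r=\infty$. Let $\bS_r$ be its restriction to the time interval $[r,\infty)$. The drift is $O(e^{-r})$, so by Girsanov's theorem this law is unique and $\bS_r$ is equivalent to stationary Brownian motion.

\begin{lemma}\label{ref}
Let
\[
N_t=e^{-\bt t}\,a^b\exp\Bigl\{\frac\cc2\Lambda^*(K_t,\C\sm D)\Bigr\}\,G(r).
\]
If whole-plane \SLEk\ up to time $\tau_r$ is weighted by $N_{\tau_r}/\psi'(0)^{\bt}$, then its profile has law $\bS_r$.
\end{lemma}

\begin{proof}
By the bubble decomposition of the loop measure~\cite{LW}, which rests on an estimate for hulls of small diameter, $\p_t\Lambda^*(K_t,\C\sm D)$ is twice the mass of the Brownian bubbles at $\xi_t$ in $\Half/2\pi\Z$ that leave $g_t(D\sm K_t)$. That mass is $\pi$ times the difference of the two boundary Poisson kernels, evaluated on the diagonal. For real points at distance $x$, $\pi$ times the kernel is $1/(4\sin^2(x/2))$ in $\Half/2\pi\Z$ and $-\frac12[H'(r,x)+1/r]$ in $S_r$. Therefore, with $\mathcal S$ the Schwarzian derivative,
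\[
\p_t\Lambda^*(K_t,\C\sm D)=\tfrac16-\tfrac13\,\mathcal Sh_t(\xi_t)+a^2\,[e(r)+1/r].
\]
By~\eqref{hdot} and It\^o's formula,
\begin{align*}
\frac{d(a^b)}{a^b}&=b\,\frac{h''}a\,d\xi_t+\Bigl[\frac\cc6\,\mathcal Sh_t(\xi_t)+b\,a^2e(r)+\frac b6\Bigr]dt,\\
d\theta&=-a\,d\xi_t+\bigl[\kappa b\,h''+a^2H_I(r,\theta)\bigr]dt .
\end{align*}
Since $b+\cc/2=6\bt$ and $\p_r\log G=6\bt\,e(r)+\cc/(2r)$, we find that $dN_t/N_t=b\,(h''/a)\,d\xi_t$.

As $t\to-\infty$, we have $e^{-r}\sim\psi'(0)e^t$ and $\Lambda^*(K_t,\C\sm D)=-\log r+o(1)$ by \cite[Lemma~2.13 and Proposition~3.3]{FL}, which hold for arbitrary hulls. Thus $N_t\to\psi'(0)^{\bt}$. By~\eqref{hest}, the quadratic variation of $\log N$ up to $\tau_r$ is bounded, so $N$ stopped at $\tau_r$ is a uniformly integrable martingale. Weighting by it gives $\xi$ the drift $\kappa b\,h''/a$, which cancels the term $\kappa b\,h''$ in $d\theta$.
\end{proof}

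\subsection{Schramm--Loewner evolution}

We will use the following known results.

\begin{enumerate}
\item[(F1)] For every $\kappa>0$, radial and whole-plane \SLEk\ are continuous up to their terminal points~\cite{Lcont,IG4}. The image under $\iota(z)=1/z$ of the reversal of whole-plane \SLEk\ is whole-plane \SLEk\ \cite{ZhanWP,IG4,AY}.

\item[(F2)] Let $y$ be a boundary point. Strictly before $y$ is swallowed, radial \SLEk\ is locally absolutely continuous with respect to chordal \SLEk\ aimed at $y$, up to a time change~\cite{SW}.

\item[(F3)] The reversal of chordal \SLEk\ is chordal \SLEk\ if $4<\kappa\le8$ \cite{IG3,LSW}. If $\kappa>8$, it is \SLEk$(\rho;\rho)$ with $\rho=\kappa/2-4$ and force points on either side of the starting point \cite[Theorem~1.19]{IG4}.

\item[(F4)] Let $\kappa>4$. Chordal \SLEk\ in $\Half$ immediately swallows an interval around $0$. A given real $x\ne0$ is almost surely swallowed in finite time. It is never hit if $\kappa<8$. If $\kappa\ge8$, it is hit when it is swallowed, and the curve is space-filling~\cite{RS,LSW}. At a finite stopping time, the only prime ends of the remaining domain that lie over $\R$ are those in the closures of the two unswallowed rays \cite[Sect.~6]{ZhanDual}.
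\end{enumerate}

\section{Reversed radial SLE}\label{sec:rn}

In this section $\kappa>0$ is arbitrary, and we prove Theorem~\ref{thm1}. By (F1) and the domain Markov property, whole-plane SLE given a terminal segment is reversed radial SLE in the complementary domain. In particular, reversed radial SLE is a chain until it meets the boundary. Let $\Q$ be the law of its profile, which does not depend on $(D,w)$, and let $\Q_r$ be the restriction of $\Q$ to $[r,\infty)$.

We will compare $\Q$ with $\bS$ by writing the joint law of the two ends of whole-plane SLE as a product in two ways. The argument is in the spirit of the resampling characterizations in~\cite{ARS}. Stopping at a Lebesgue-typical time is a device used in~\cite{AY}, and conformal images of backward chains were studied in~\cite{RZ}.

\subsection{Pairs of segments}

A \emph{pair} consists of two chains $K^1,K^2$, stopped at times $t_1,t_2$, with $K^1_{t_1}\cap\iota K^2_{t_2}=\emptyset$. We identify $(K^1,K^2)$ with $(\lambda K^1,\lambda^{-1}K^2)$ for $\lambda\in\C\sm\{0\}$. This preserves $l=t_1+t_2$.

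Let $\vartheta^1$ be the profile of $K^1$ in the complement of $\iota K^2_{t_2}$, marked at its tip, and let $a_1$ be the corresponding value of $a$ at time $t_1$. Define $\vartheta^2$ and $a_2$ symmetrically. Both profiles are paths on the same interval $[r,\infty)$, and they begin at the same point $m=(r,\theta)$, because $z\mapsto ir-z$ exchanges the sides of $S_r$ and preserves $\theta$. By~\eqref{J}, $a_2$ is the value of $J_r$ computed from $\vartheta^1$.

Let $\omega(v)=\xi^2_{t_2-v}-\xi^2_{t_2}$ for $v\ge0$. A pair is determined by $(\vartheta^1,\omega)$: after normalizing so that $t_2=0$ and $\xi^2_0=0$, the path $\omega$ gives $K^2$, and then $\vartheta^1$ gives $K^1$.

Take a whole-plane SLE and the image of its reversal under $\iota$, and stop them at $t_1$ and $t_2$. Let $\bP_l$ be their law, restricted to the event that they form a pair. By scaling it depends only on $l$. Define $\bP^0_l$ in the same way from two independent whole-plane SLEs. Set
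\begin{align*}
M&=(a_1a_2)^2\int_\R\bP_l\,dl,\\
M^0&=(a_1a_2)^{2+b}\,e^{-\bt l}\exp\Bigl\{\frac\cc2\Lambda^*(K^1_{t_1},\iota K^2_{t_2})\Bigr\}\,G(r)\int_\R\bP^0_l\,dl,
\end{align*}
where the factors in front are densities. Both measures are invariant under exchanging the two chains. For $M$ this is (F1), and for $M^0$ it is the M\"obius invariance of $\Lambda^*$.

Let $\bW$ be the law of Brownian motion from $0$, and let $\bW_m$ be the law of Brownian motion on $\T$, indexed by $[r,\infty)$ and started from $m=(r,\theta)$.

\begin{lemma}\label{product}
In the coordinates $(\vartheta^1,\omega)$ we have $M=\nu\otimes\bW$ and $M^0=\nu^0\otimes\bW$, where
\[
\nu=\int_0^\infty J_r^2\,\Q_r\,dr,\qquad \nu^0=\int_0^\infty J_r^{2+b}\,\bS_r\,dr .
\]
\end{lemma}

\begin{proof}
Take $t_2=0$ and condition on $K^2$. Then $l=t_1$ and $a_1^2\,dl=|dr|$. In the first case the conditional law of the profile is $\Q$. In the second case $\psi'(0)=1$ for the complement of $\iota K^2_0$, and we apply Lemma~\ref{ref}.
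\end{proof}

\begin{lemma}\label{backward}
Fix any value of $\vartheta^1$, with initial point $m$, and let $\omega$ have law $\bW$. Then the law of $\vartheta^2$ is equivalent to $\bW_m$.
\end{lemma}

\begin{proof}
We use the notation of Sect.~\ref{sec:prelim} for the chain $K^2$, with $t_2=0$ and $\xi_0=0$. The set $g_0(\iota K^1_{t_1})$ and its marked tip are determined by $\vartheta^1$. The map $g_{-v}\circ g_0^{-1}$ is the backward Loewner flow driven by $\omega$ up to time $v$. Hence $h_{-v}$, $r$ and $\theta$ are adapted to the filtration of $\omega$. By~\eqref{hdot} and It\^o's formula in the time $v$,
\[
dr=a^2\,dv,\qquad d\theta=-a\,d\omega-\bigl[(3+\kappa/2)\,h''+a^2H_I(r,\theta)\bigr]\,dv .
\]
By~\eqref{hest}, in the time $r$ this is a Brownian motion with a drift bounded by a deterministic multiple of $e^{-r}$. Girsanov's theorem therefore applies on the whole half-line.
\end{proof}

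\subsection{The density of the profile}

\begin{proposition}\label{R}
There is a smooth positive function $R$ on $(0,\infty)\times\T$ such that, for all $r>0$,
\begin{equation}\label{QS}
\frac{d\Q_r}{d\bS_r}=J_r^b\,R(r,\theta_r).
\end{equation}
It is even in $x$, tends to $1$ uniformly as $r\to\infty$, and solves
\begin{equation}\label{pdeR}
\p_rR=\frac\kappa2R''+H_IR'+b\,H_I'R .
\end{equation}
\end{proposition}

\begin{proof}
We first prove absolute continuity. By symmetry, $\nu$ is the image of $M$ under $\vartheta^2$. Lemmas~\ref{product} and~\ref{backward} then show that $\nu$ has the same null sets as
\[
\int_0^\infty dr\int_\T\Q\{\theta_r\in dx\}\,\bW_{(r,x)} .
\]
So for almost every $r$, $\Q_r$ is absolutely continuous with respect to a Brownian motion with some initial distribution. Restricting to $[r',\infty)$ with $r'>r$, we get $\Q_{r'}\ll\bS_{r'}$. This holds for every $r'>0$, and hence $\nu\ll\nu^0$.

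Let $f=d\nu/d\nu^0$. By Lemma~\ref{product}, $dM/dM^0=f(\vartheta^1)$. By symmetry it also equals $f(\vartheta^2)$. By Lemma~\ref{backward}, for $\nu^0$-almost every $\vartheta^1$ the function $f$ is $\bW_m$-almost everywhere equal to the constant $f(\vartheta^1)$. Thus $f(\vartheta^1)=R(m)$, where $R(m)=\int f\,d\bW_m$. This is~\eqref{QS} for almost every $r$.

The densities in~\eqref{QS} form an $\bS$-martingale. So for $r'<r$ outside a null set, and for almost every $x$,
\begin{equation}\label{mart}
R(r,x)=\bS\Bigl[\exp\Bigl\{b\int_{r'}^rH_I'(v,\theta_v)\,dv\Bigr\}\,R(r',\theta_{r'})\Bigm|\theta_r=x\Bigr].
\end{equation}
Here $R(r',\cdot)$ is nonnegative, integrable and not almost everywhere zero. The right side is therefore a smooth positive solution of~\eqref{pdeR} for $r>r'$. This gives a smooth version of $R$, for which~\eqref{QS} holds for every $r$.

Evenness follows from the reflection symmetry of radial SLE. The exponential in~\eqref{mart} is $1+O(e^{-r'})$, and so is $\bS[R(r',\theta_{r'})]$. As $r\to\infty$, the conditional law of $\theta_{r'}$ converges to its law under $\bS$, uniformly in $x$. Hence $R\to1$.
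\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
Put $Z=GR$. Since the profile determines the chain, Lemma~\ref{ref} and Proposition~\ref{R} show that the density of $\mu_D(0,w)$ at time $t=\tau_r$ is $|\psi'(w)|^bJ_r^bR(r,\theta_r)N_t$. By~\eqref{J} this equals
\begin{equation}\label{density}
\exp\Bigl\{\frac\cc2\Lambda^*(K_t,\C\sm D)\Bigr\}\;e^{-\bt t}\,a^b\,|\phi_t'(w)|^b\,Z(r,\theta).
\end{equation}
As $\Psi_{\C\sm K_t}(z,\infty)=e^{\bt t}|g_t'(z)|^b$, this is the right side of~\eqref{main}. Optional stopping gives the formula at time $T\wedge\tau_r$. The events $\{T<\tau_r\}$ increase to $\{\gamma_T\subset D\}$ as $r\downarrow0$.
\end{proof}

Equation~\eqref{pdeR} is the one studied by Zhan~\cite{ZhanWP}. As he observed, the heat equation for $\Theta_I$ allows one to remove its first-order term. The function $u=r^{-\beta}\,\Theta_I^{2/\kappa}R$ solves
\begin{equation}\label{pdeu}
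\p_ru=\frac\kappa2u''-\beta\,Wu .
\end{equation}
For any positive solution $u$ of~\eqref{pdeu} on $(0,\infty)\times\T$, the \emph{$u$-diffusion} is the process with generator $\frac\kappa2\p_x^2+\kappa(u'/u)\,\p_x$, run in decreasing $r$. Started from $(r,x)$, its law on $[\eps,r]$ is that of Brownian motion weighted by
\begin{equation}\label{hweight}
\frac{u(\eps,\theta_\eps)}{u(r,x)}\,\exp\Bigl\{-\beta\int_\eps^rW(v,\theta_v)\,dv\Bigr\}.
\end{equation}
By~\eqref{QS} and Girsanov's theorem, $\Q$ is the $u$-diffusion for $u=r^{-\beta}\Theta_I^{2/\kappa}R$.

\section{Approaching the boundary}\label{sec:bdry}

Throughout this section $\kappa>4$, so that $\beta>0$. Our goal is the following.

\begin{proposition}\label{angle}
Under $\Q$, almost surely $\theta_r$ converges in $\T$ to $\alpha$ or $-\alpha$ as $r\downarrow0$.
\end{proposition}

\subsection{Existence of the limit}

\begin{lemma}\label{limit}
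For every positive solution $u$ of~\eqref{pdeu}, the $u$-diffusion almost surely has a limit $\theta_{0+}$. On the event $\theta_{0+}\ne0$, its law on $(0,1]$ is absolutely continuous with respect to a mixture of Brownian bridges with nonzero endpoints.
\end{lemma}

\begin{proof}
Start the diffusion from $(1,x)$, and let $\mathcal G_\eps=\sigma(\theta_r:r\le\eps)$. By~\eqref{hweight}, the law of the path on $[\eps,1]$ given $\mathcal G_\eps$ is that of a Brownian bridge on $\T$ ending at $(\eps,\theta_\eps)$, weighted by $\exp\{-\beta\int W\}$ and normalized. Call this law $\bB(\eps,\theta_\eps)$.

If $(\eps_n,y_n)\to(0,y)$ with $y\ne0$, then $\bB(\eps_n,y_n)\to\bB(0,y)$. Indeed, for each winding number the unweighted bridges can be coupled to converge uniformly. Near $r=0$ they then stay in a region where $W\le Cr^{-2}e^{-c/r}$, by~\eqref{WV}, so the weights converge to a positive limit. All weights are at most $1$, and dominated convergence applies.

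By backward martingale convergence, the finite-dimensional distributions of $\bB(\eps,\theta_\eps)$ converge almost surely, along rational $\eps\downarrow0$, to those of the path given $\bigcap_\eps\mathcal G_\eps$. On the event that the path has a limit point $y\ne0$, this conditional law is therefore $\bB(0,y)$. Off that event the path tends to $0$, since $\T$ is compact.
\end{proof}

\subsection{The last visit to the circle}

Let $\eta$ be radial \SLEk\ in $\D$ from $1$ to $0$, and let $D_t$ be the component of $\D\sm\eta[0,t]$ containing $0$. Let $\ell$ be the time of its last visit to $\p\D$, and let $p=\eta(\ell)$. Let $I_t$ be the open arc of $\p\D$ not yet swallowed, and let $\sigma$ be the first time that $I_t$ is empty.

\begin{lemma}\label{last}
Almost surely $p\ne1$. If $\kappa<8$, then $\ell<\sigma$. If $\kappa\ge8$, then $\ell=\sigma$, and there is a rational $t_0<\sigma$ such that $p$ is an endpoint of $I_{t_0}$ and the prime end of $D_{t_0}$ opposite the tip is not swallowed by time $\sigma$.
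\end{lemma}

\begin{proof}
We have $\sigma<\infty$: after time $\ell$ the remaining arc can only be swallowed all at once, and each given point is swallowed almost surely. By (F2) and (F4), for rational $t\in(0,\sigma)$ the prime ends of $D_t$ over $\p\D$ are those of $\overline{I_t}$, and $1\notin\overline{I_t}$. In particular $p\ne1$.

In Loewner coordinates, a boundary point at a definite distance from the driving point survives for a definite time. So for $t$ close to $\sigma$, the image of $I_t$ lies in a short arc on one fixed side of the driving point. Choose a rational $t_0$ close to $\sigma$. Then the endpoint $q$ of $I_{t_0}$ farther from the tip is swallowed exactly at $\sigma$, while the prime end opposite the tip survives beyond $\sigma$.

By (F2), we may apply (F4) in $D_{t_0}$ until just after $\sigma$. At rational times just after $\sigma$, the arc $\overline{I_{t_0}}$ is in the interior of the swallowed arc, so the remaining domain has no prime end over $\p\D$. Hence $\ell\le\sigma$. At time $\sigma$ the curve is at $q$ if $\kappa\ge8$. If $\kappa<8$, it is at a prime end beyond $q$, and so inside $\D$.
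\end{proof}

For an arc $A\subset\p\D$ and a closed set $E\subset\overline\D$, define the \emph{flux}
\[
\fl(A,E)=\pi\int_A\p_{\mathbf n}\,\mathrm{hm}(x,E)\,|dx|,
\]
where $\mathrm{hm}(\cdot,E)$ is the harmonic measure of $E$ in $\D\sm E$ and $\mathbf n$ is the inward normal. This is $\pi$ times the mass of the Brownian excursions from $A$ that hit $E$. It is conformally invariant, and increases with $E$ and with the domain. It changes by a bounded amount if $E$ is modified only at a fixed positive distance from $A$.

For $t>\ell$, let $\phi$ map the annulus between $\eta[t,\infty]$ and $\p\D$ onto $S_r$. We use the time $s=\pi^2/r$, which tends to infinity as $t\downarrow\ell$, and put $\Phi_s=\pi\phi/r$. For $x\in\p\D$, let $\theta^x$ be the profile with marked point $x$, lifted to $\R$, and let $Y^x_s=\pi\theta^x_r/r$.

The function $|\Phi_s'|$ on $\p\D$ is the density of $\fl(\cdot,\eta[t,\infty])$. Its integral is $2s$, and it is bounded away from $p$, uniformly in $s$. By~\eqref{J} and~\eqref{WV},
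\begin{equation}\label{fluxode}
\p_s\log|\Phi_s'(x)|=V(s,Y^x_s).
\end{equation}
Since $\eta(t)\to p$, the Koebe $1/4$-theorem, applied to the reflection of $\Phi_s^{-1}$ near $\Phi_s(p)$, gives $|\Phi_s'(p)|\to\infty$. Consequently
\begin{equation}\label{pnear}
\int^\infty V(s,Y^p_s)\,ds=\infty,\quad\text{and hence}\quad
\liminf_{r\downarrow0}\operatorname{dist}(\theta^p_r,2\pi\Z)=0 .
\end{equation}

\subsection{The case $4<\kappa<8$}

Choose a rational $t_1\in(\ell,\sigma)$ and a point $y\in I_{t_1}$ of rational argument. Let $A^\pm$ be short arcs on the two sides of $p$, and let $f^\pm(t)=\fl(A^\pm,\eta[t,t_1])$. We claim that, with the arcs suitably labelled, as $t\downarrow\ell$,
\begin{equation}\label{ratio}
f^\pm(t)\to\infty,\qquad \frac{f^+(t)}{f^+(t)+f^-(t)}\to\frac{\kappa-4}4 .
\end{equation}

By (F2), it suffices to prove this for chordal \SLEk\ from $1$ to $y$, at the beginning of each excursion from $\p\D$. By (F3), the reversal of that curve is chordal \SLEk\ from $y$ to $1$. It arrives at $p$ after an interval of time spent in $\D$. By (F4), applied at a rational time in this interval, $p$ is interior to the unswallowed arc. So the arrival is the first visit to some closed arc which has $p$ in its interior, omits $y$, and has as endpoints $1$ and a point of rational argument. There are countably many such arcs, and we fix one.

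Map $\D$ onto the strip $0<\im z<\pi$, conformally or anticonformally, sending this arc to the upper side and $1$ to $+\infty$. Until its arrival, which is at time $s=\infty$, the reversed curve is given by the strip Loewner equation~\cite{SW,ZhanDual}
\[
\p_s\tilde\Phi_s=\coth\frac{\tilde\Phi_s-U_s}2,\qquad U_s=\sqrt\kappa\,B_s+\mu_0s,\qquad \mu_0=\frac{6-\kappa}2\in(-1,1).
\]
For $x$ on the upper side, $\tilde Y^x_s=\re\tilde\Phi_s(x)-U_s$ solves $d\tilde Y=\tanh(\tilde Y/2)\,ds-dU$. Since $U_s/s\to\mu_0$, any solution that is not $o(s)$ escapes linearly, with $\tilde Y_s/s$ tending to $1-\mu_0$ or $-1-\mu_0$. These two cases occur for $x$ far to the right and far to the left, respectively.

The flux density $|\tilde\Phi_s'|$ is locally bounded away from $p$. So the two cases occur for all $x$ to the right and to the left of $p$. On the other hand, $|\tilde\Phi_s'(p)|=\exp\int_0^sV_0(\tilde Y^p)$ tends to infinity by Koebe's theorem, so $\tilde Y^p_s=o(s)$. Hence the arcs $\tilde\Phi_s(A^\pm)$ have lengths $(1\mp\mu_0)s+o(s)$.

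These lengths are the fluxes from $A^\pm$ to the union of the reversed curve and the lower side of the strip. That set differs from $\eta[t,t_1]$ by a fixed compact set not containing $p$. The lengths therefore equal $f^\pm(t)+O(1)$, which proves~\eqref{ratio}.

Returning to radial SLE, we have $\fl(A^\pm,\eta[t,\infty])=f^\pm(t)+O(1)$, and the rest of the circle carries bounded flux. Up to sign and modulo $2\pi$, the angle $\theta^1-\theta^p$ is $2\pi$ times the fraction of the total flux carried by an arc from $p$ to $1$. So it tends to $\pm\alpha$. By~\eqref{pnear}, $\alpha$ or $-\alpha$ is a limit point of $\theta^1$. Lemma~\ref{limit} now gives Proposition~\ref{angle} for $\kappa<8$.

\subsection{The case $\kappa\ge8$}

Here $\alpha=2\pi$, and we must show that $\theta_{0+}=0$ in $\T$. Let
\[
f(\eps)=\fl\bigl(\{x\in\p\D:|x-p|\ge\eps\},\,\eta[\ell,\infty]\bigr).
\]
The next two lemmas complete the proof of Proposition~\ref{angle}.

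\begin{lemma}
On the event $\theta_{0+}\ne0$, almost surely $\liminf_{\eps\downarrow0}f(\eps)/\log(1/\eps)<\infty$.
\end{lemma}

\begin{proof}
Choose the lifts so that $Y^1_s/s\to\mu\in(0,2)$ and $Y^1_s-2s<Y^x_s\le Y^1_s$. Constants in this proof may be random. On this range of $y$ we have $V(s,y)=V_0(y)+O(e^{-cs})$. By~\eqref{fluxode}, $\p_s(Y^1_s-Y^x_s)=\int_{Y^x_s}^{Y^1_s}V(s,y)\,dy$. So with $U_s=Y^1_s-s$,
\[
dY^x_s=\tanh(Y^x_s/2)\,ds+dU_s+O(e^{-cs})\,ds,
\]
uniformly in $x$.

Fix $\mu_1\in(|\mu-1|,1)$, and call $s$ \emph{good} if $|U_{s+v}-U_s|\le1+\mu_1v$ for all $v\ge0$. If $\theta^1$ is a Brownian bridge, then by time inversion $U$ is a Brownian motion with drift $\mu-1$. By Lemma~\ref{limit} and the ergodic theorem, the good times have positive asymptotic density.

Choose $y_0$ with $\delta:=\tanh(y_0/2)-\mu_1>0$, and let $A_s=\{x:|Y^x_s|<y_0+2\}$. If $s$ is a large good time and $x\notin A_s$, the equation above gives $|Y^x_{s+v}|\ge y_0+\delta v$ for all $v\ge0$. This has three consequences.

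First, $p\in A_s$, by~\eqref{pnear}. Second, by~\eqref{fluxode} the flux density outside $A_s$ grows by at most a bounded factor after time $s$, so
\[
\fl(\p\D\sm A_s,\eta[\ell,\infty])\le Cs .
\]
Third, each $x\in A_s$ belongs to $A_{s'}$ for all large good $s'\le s-2/\delta$. By~\eqref{fluxode}, $|\Phi_s'|\ge e^{cs}$ on $A_s$, so $A_s$ has length at most $Ce^{-cs}$. Thus $f(Ce^{-cs})\le Cs$ for all large good $s$.
\end{proof}

\begin{lemma}
If $\kappa\ge8$, then almost surely $f(\eps)/\log(1/\eps)\to\infty$ as $\eps\downarrow0$.
\end{lemma}

\begin{proof}
We first consider chordal \SLEk\ in $\Half$. By (F3), the image of its reversal under $z\mapsto1/\bar z$ is an \SLEk$(\rho;\rho)$ with $\rho=\kappa/2-4$. In this proof $g_t$ denotes the chordal Loewner map of the latter curve, $U$ its driving function, and $O^-\le U\le O^+$ its force points. The curve visits $1$, so it does so at the time $T$ when it swallows $1$. For $t<T$ set
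\[
X=g_t(1)-U_t,\quad \Delta=g_t(1)-O^+_t,\quad \zeta=\frac\Delta X,\quad
\tau=\int_0^t\frac{dt}{X^2},\quad L=\int_0^\tau\frac\zeta{1-\zeta}\,d\tau .
\]
The Loewner equation gives $g_t'(1)=e^{-2\tau}$ and $\Delta=e^{-2\tau-2L}$. Since $2+\rho-\kappa/2=-2$, It\^o's formula gives
\[
\log X=-2\tau+\rho L+\sqrt\kappa\,B_\tau-\int_0^t\frac{\rho\,dt}{X\,(U-O^-)} .
\]
The last integral is bounded, because $\int_0^Tdt/X<\infty$ and $U-O^-$ is bounded below near $T$. Therefore
\[
\log\zeta=-(2+\rho)L-\sqrt\kappa\,B_\tau+O(1).
\]
Fix $\delta\in(0,1)$. While $\zeta\le\delta/2$ we have $dL\le\delta\,d\tau$. Using the last display at the most recent time when $\zeta\ge\delta/2$, we obtain
\[
L\le C_\delta+\sqrt\kappa\,\max_{[0,\tau]}|B|+\delta\tau .
\]

Put $\eps=e^{-2L}/4=\Delta/(4g_t'(1))$. By Koebe's theorem, the image under $g_t^{-1}$ of the disk of radius $\Delta$ about $g_t(1)$ contains the disk of radius $\eps$ about $1$. Hence $\eps\to0$ as $t\uparrow T$. The bound on $L$ then shows that $\tau\to\infty$ and $\log(1/\eps)=o(\tau)$. The same inclusion gives $g_t(1+\eps)-O^+_t\le2\Delta\le2e^{-2\tau}$. So for fixed $\eps_0>0$, the flux from $[1+\eps,1+\eps_0]$ to the hull at time $t$ is
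\[
\log\frac{(g_t(1+\eps_0)-O_t^+)\,(g_t(1+\eps)-O_t^-)}{(g_t(1+\eps)-O_t^+)\,(g_t(1+\eps_0)-O_t^-)}\ge2\tau-O(1).
\]
Now undo the reversal. Let $E$ be the closure of the domain that remains when chordal \SLEk\ first hits $1$. It contains the reversed curve up to its own first visit to $1$. We have shown that
\begin{equation}\label{super}
\frac{\fl([1-\eps_0,1-\eps],E)}{\log(1/\eps)}\to\infty\qquad\text{as }\eps\downarrow0,
\end{equation}
where the flux is computed in $\Half$.

Take $t_0$ from Lemma~\ref{last}. Let $\chi:\Half\to D_{t_0}$ be the conformal or anticonformal map sending $0$, $1$ and $\infty$ to the tip, to $p$ and to the prime end opposite the tip. By (F2), \eqref{super} holds when $E$ is the closure of $\chi^{-1}(D_\sigma)$. Since $\eta$ is space-filling, $\overline{D_\sigma}=\eta[\ell,\infty]$. For small $\eps_0$, $\chi$ maps $[1-\eps_0,1]$ into $\p\D$. Comparing harmonic measure in $D_{t_0}$ and in $\D$ gives $|\chi(1-\eps)-p|\ge c\eps$. As flux increases with the domain, $f(c\eps)$ is at least the flux in~\eqref{super}.
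\end{proof}

\section{Computing the partition function}\label{sec:pf}

The aim of this section is Theorem~\ref{thm2}. We show that for $\kappa>4$ the limiting angle singles out one even solution of~\eqref{pdeu}, that the integral in~\eqref{closed} gives this solution, and that the solution continues analytically to $\kappa\le4$.

\subsection{Uniqueness}

Following~\cite{ZhanWP}, write $u(r,x)=r^{-1/2}e^{-x^2/2\kappa r}\,v(\pi^2/r,\pi x/r)$ for $x\in\R$. By~\eqref{WV}, equation~\eqref{pdeu} becomes
\begin{equation}\label{pdev}
\p_sv+\frac\kappa2v''=\beta\,Vv .
\end{equation}
The lifted $u$-diffusion becomes the process $Y_s=\pi\theta_r/r$, with $s=\pi^2/r$, whose generator is $\frac\kappa2\p_y^2+\kappa(v'/v)\,\p_y$.

Let $\kappa>4$. For $\mu\ge0$, let $\varphi_\mu$ be the even solution of
\[
\frac\kappa2\varphi''=\Bigl(\beta V_0+\frac{\mu^2}{2\kappa}\Bigr)\varphi,\qquad\varphi(0)=1 .
\]
It is positive and convex, and $\kappa\varphi_\mu'/\varphi_\mu\to\pm\mu$ at $\pm\infty$. Let $\bR^\mu_{s,y}$ be the law of Brownian motion with drift $\kappa\varphi_\mu'/\varphi_\mu$, started from $y$ at time $s$. Under this law $|Y_t|/t\to\mu$.

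From now on, let $\mu=(\kappa-4)/2$ if $\kappa<8$ and $\mu=0$ if $\kappa\ge8$. Thus $\mu<2$, and $\pi\mu=\alpha$ in $\T$. With $V_*=V-V_0$, define
\begin{equation}\label{FK}
\begin{aligned}
v_*(s,y)&=e^{-\mu^2s/2\kappa}\,\varphi_\mu(y)\;\bR^\mu_{s,y}\Bigl[\exp\Bigl\{-\beta\int_s^\infty V_*(t,Y_t)\,dt\Bigr\}\Bigr],\\
u_*(r,x)&=r^{-1/2}\sum_{z\in x+2\pi\Z}e^{-z^2/2\kappa r}\,v_*(\pi^2/r,\pi z/r).
\end{aligned}
\end{equation}

\begin{proposition}\label{unique}
Let $\kappa>4$. Suppose $u$ is an even positive solution of~\eqref{pdeu} on $(0,\infty)\times\T$ whose diffusion almost surely tends to $\pm\alpha$. Then $u$ is a constant multiple of $u_*$.
\end{proposition}

\begin{proof}
Let $\Q_{s,y}$ be the law of $Y$ started from $y$ at time $s$. Let $E_n$ be the event that $Y_t/t$ tends to $2n+\mu$ or $2n-\mu$. Almost surely exactly one $E_n$ occurs, or exactly two if $\mu=1$. By periodicity, it therefore suffices to show that $v(s,y)\,\Q_{s,y}(E_0)$ is a multiple of $v_*$. Define
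\[
\tilde\Q_{s,y}=v(s,y)\,1_{E_0}\exp\Bigl\{\beta\int_s^\infty V_*(t,Y_t)\,dt\Bigr\}\,\Q_{s,y}.
\]
The integral is finite on $E_0$ because $\mu<2$.

We claim that the total mass $\tilde v(s,y)$ of this measure is finite. Fix $\mu<\mu_1<\mu_2<\mu_3<2$. For $S>s$, let $\bB_z$ be the law of the reflected Brownian bridge from $(s,|y|)$ to $(S,z)$, weighted by $\exp\{-\beta\int V_0\}$ and normalized. This is the law of $|Y|$ under $\bR^{\mu_2}_{s,y}$ given $|Y_S|=z$. It is stochastically increasing in $z$, as one sees by running two bridges backward and merging them when they meet.

Let $E$ be the event that $|Y_t|\le C+\mu_3t$ for $s\le t\le S$. For a suitable $C$, all large $S$ and all $z\le\mu_1S$,
\[
\bB_z(E)\ge\bR^{\mu_2}_{s,y}\bigl(E\cap\{|Y_S|\ge\mu_1S\}\bigr)\ge\tfrac12 .
\]
On $E$ the integral $\int_s^SV_*$ is bounded independently of $S$. Since $v$, $V_0$ and $V_*$ are even, it follows that
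\[
\Q_{s,y}\Bigl[e^{\beta\int_s^SV_*}\Bigm||Y_S|=z\Bigr]=\Bigl(\bB_z\Bigl[e^{-\beta\int_s^SV_*}\Bigr]\Bigr)^{-1}
\]
is bounded uniformly over such $S$ and $z$. On $E_0$ we have $|Y_S|\le\mu_1S$ eventually, so Fatou's lemma proves the claim.

By the Markov property, $\tilde\Q_{s,y}$ restricted to $[s,S]$ is Brownian motion weighted by $\tilde v(S,Y_S)\exp\{-\beta\int_s^SV_0\}$. Hence $\tilde v$ is an even positive solution of
\[
\p_s\tilde v+\frac\kappa2\tilde v''=\beta\,V_0\,\tilde v\qquad\text{on }(0,\infty)\times\R .
\]
The coefficients of this equation are smooth, bounded and independent of $s$. For such an equation, every positive solution on $(0,\infty)\times\R$ is a mixture of positive solutions of the form $e^{-\lambda s}\varphi(y)$ \cite{KT,Pinchover}. By symmetrizing, we may take each $\varphi$ to be even. Also $\lambda\ge0$, since otherwise $\varphi$ would oscillate.

So $\tilde v$ is a mixture of the functions $e^{-\mu'^2s/2\kappa}\varphi_{\mu'}$ with $\mu'\ge0$, and $\tilde\Q_{s,y}$ is the corresponding mixture of the laws $\bR^{\mu'}_{s,y}$. As $\tilde\Q_{s,y}$ is carried by $E_0$, only $\mu'=\mu$ occurs. Thus
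\[
\tilde\Q_{s,y}=C\,e^{-\mu^2s/2\kappa}\,\varphi_\mu(y)\,\bR^\mu_{s,y}.
\]
Integrating $\exp\{-\beta\int_s^\infty V_*\}$ against both sides gives $v\,\Q_{s,y}(E_0)=Cv_*$.
\end{proof}

\subsection{The integral formula}

\begin{lemma}\label{explicit}
Let $\kappa>4$, and let $F$ be defined with any real value of $\alpha$. Then
\[
\hat u(r,x)=r^{-\beta}\int_0^{2\pi}k(r,x,z)^{4/\kappa}\,F(r,x-2z)\,dz
\]
is an even positive solution of~\eqref{pdeu}, and its diffusion tends to $\pm\alpha$.
\end{lemma}

\begin{proof}
The function $k$ is positive for $0<z<2\pi$, with simple poles at the endpoints, so the integral converges. By Poisson summation,
\begin{equation}\label{poisson}
F(r,x)=\sqrt{\frac\pi{2\kappa r}}\,\sum_\pm\;\sum_{y\in\pm\alpha+2\pi\Z}e^{-(x-y)^2/2\kappa r}>0 .
\end{equation}
Evenness follows from the substitution $z\mapsto2\pi-z$.

Kronecker's expansion
\[
k(r,x,z)=\sum_{n\in\Z}\frac{e^{in(x-z)}}{2\sin(z/2+inr)}
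\]
shows that $\p_rk=2\p_x(\p_x+\p_z)k$. From the definition of $k$, we have $\p_x(\p_x+\p_z)\log k=\frac12H_I'(r,x)$. Together these give, for $\mathcal K=k^{4/\kappa}$,
\[
\p_r\mathcal K=\frac\kappa2\,\p_x(\p_x+\p_z)\mathcal K-\beta H_I'(r,x)\,\mathcal K .
\]
Since $\p_rF=\frac\kappa2F''$, we obtain, with $F$ evaluated at $x-2z$,
\[
\Bigl(\p_r-\frac\kappa2\p_x^2+\beta H_I'(r,x)\Bigr)(\mathcal KF)=\frac\kappa2\,\p_z(F\,\p_x\mathcal K).
\]
Now $\p_x\mathcal K=\frac2\kappa[H_I(r,x)-H_I(r,x-z)]\,\mathcal K$ vanishes at $z=0$ and $z=2\pi$, because $4/\kappa<1$. Integrating in $z$ shows that $\hat u$ solves~\eqref{pdeu}.

For $r\le1$, $|x|\le2\pi$ and $0<z<2\pi$, the modular transformation of the theta functions gives
\begin{gather*}
\Theta_I(r,x)\asymp r^{-1/2}e^{-(|x|-\pi)^2/4r},\qquad \Theta'(r,0)\asymp r^{-3/2}e^{-\pi^2/4r},\\
\Theta(r,z)\ge c\sin(z/2)\,e^{-(z-\pi)^2/4r}.
\end{gather*}
So for $x\in[0,2\pi]$, the term $y$ of~\eqref{poisson} contributes at most $Cr^{-C}\sin(z/2)^{-4/\kappa}e^{-E(z)/2\kappa r}$ to the integrand, where
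\[
E(z)=2\pi^2+2(x-\pi)^2-2(z-\pi)^2-2(|x-z|-\pi)^2+(x-2z-y)^2 .
\]
This function is affine on $[0,x]$ and on $[x,2\pi]$. Its values at $0$, $x$ and $2\pi$ are $(x-y)^2$, $(x+y)^2$ and $(x-y-4\pi)^2$. Summing over $y$, we see that $\hat u(r,\cdot)\to0$ as $r\downarrow0$, uniformly outside any neighborhood of $\pm\alpha$ in $\T$. By~\eqref{hweight}, the distance from $\theta_\eps$ to $\{\pm\alpha\}$ tends to zero in probability. By Lemma~\ref{limit}, it does so almost surely.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2} for $\kappa>4$]
Let $u=r^{-\beta}\Theta_I^{2/\kappa}R$. Proposition~\ref{angle} holds for the $u$-diffusion from every starting point, because its transition laws have positive densities. By Proposition~\ref{unique} and Lemma~\ref{explicit}, $u$ and $\hat u$ are proportional. As $r\to\infty$, we have $r^\beta u\to1$ by Proposition~\ref{R}, while
\[
r^\beta\hat u\to\int_0^{2\pi}\bigl(2\sin(z/2)\bigr)^{-4/\kappa}dz=\frac{2\pi\,\Gamma(1-4/\kappa)}{\Gamma(1-2/\kappa)^2}.
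\]
Since $Z=GR$, this is~\eqref{closed}.
\end{proof}

\begin{remark}
For $8<\kappa<12$, continuing~\eqref{closed} analytically from $(4,8)$ gives a solution whose limiting angle is not $0$, by Lemma~\ref{explicit}. So $Z$ is not analytic at $\kappa=8$.
\end{remark}

\begin{remark}
For $\kappa=6$, the constant function $1$ solves~\eqref{pdeR}, and $r^{-1/3}\Theta_I^{1/3}$ tends to zero away from $x=\pi=\alpha$. Hence $R=1$: until it meets $\p D$, the reversed curve does not depend on $w$, as locality suggests.
\end{remark}

\subsection{Simple curves}

For $4<\kappa<8$ we have $\varphi_\mu=\varphi:=\cosh^\beta(y/2)$. With this $\varphi$ and $\mu=(\kappa-4)/2$, formula~\eqref{FK} also makes sense for $\kappa\le4$, and it is then Zhan's Feynman--Kac solution. He proved that for $\kappa\le4$ the function $u_*$ is finite and solves~\eqref{pdeu}, and that the profile of reversed radial SLE is the $u_*$-diffusion; see~\cite{ZhanWP}, and \cite[Sect.~4.2]{ZhanRes} for a summary of the formulas. Two positive solutions of~\eqref{pdeu} with the same diffusion are proportional. So $u=r^{-\beta}\Theta_I^{2/\kappa}R$ is a multiple of $u_*$ for all $\kappa<8$.

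\begin{proof}[End of the proof of Theorem~\ref{thm2}]
The right side of~\eqref{closed} is analytic on $(4,8)$, so it remains to prove analyticity near each $\kappa_0\in(0,4]$. Let $\kappa$ range over a small complex neighborhood of $\kappa_0$. Put $\lambda=(\kappa-4)^2/8\kappa$, and let $\lambda_0$ and $\beta_0$ be the values of $\lambda$ and $\beta$ at $\kappa_0$. We work with the norm $\|f\|=\|e^{-|y|/4}f\|_{L^2(\R)}$. Let $\mathcal U(s,t)$, for $s\le t$, be the solution operator of~\eqref{pdev}. It is holomorphic in $\kappa$.

Since $e^{-\lambda s}\varphi$ solves~\eqref{pdev} with $V_0$ in place of $V$, the solution of~\eqref{pdev} that equals $e^{-\lambda S}\varphi$ at time $S$ is
\begin{equation}\label{duhamel}
e^{-\lambda s}\varphi-\beta\int_s^Se^{-\lambda t}\,\mathcal U(s,t)\bigl[V_*(t,\cdot)\,\varphi\bigr]\,dt .
\end{equation}
For real $\kappa$ this tends to $v_*$ as $S\to\infty$, by the Feynman--Kac formula and monotone convergence.

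The operator $\frac{\kappa_0}2\p_y^2-\beta_0V_0$ has a positive solution with eigenvalue $\lambda_0$, so its spectrum in $L^2(\R)$ lies in $(-\infty,\lambda_0]$. The wells of $V(t,\cdot)$ are $2t$ apart. A partition of unity on this scale shows that $\frac{\kappa_0}2\p_y^2-\beta_0V(t,\cdot)\le\lambda_0+o(1)$ as $t\to\infty$. In the energy estimate, the weight $e^{-|y|/4}$ adds $\kappa_0/32\le1/8$ to this bound. Given $\eps>0$ and $s>0$, we therefore have, for $\kappa$ close enough to $\kappa_0$,
\[
\|\mathcal U(s,t)\|\le Ce^{(\lambda_0+1/8+\eps)t},\qquad \|V_*(t,\cdot)\,\varphi\|\le Ce^{-(1/4-\eps)t}.
\]
The second bound holds because $V_*$ is bounded, and is $O(e^{-t})$ on $|y|\le t$. So~\eqref{duhamel} converges as $S\to\infty$, uniformly in $\kappa$, and $v_*(s,\cdot)$ extends holomorphically. The Gaussian factors in~\eqref{FK} then make $u_*(r,\cdot)$ holomorphic with values in $L^2(\T)$. By parabolic smoothing, its pointwise values are holomorphic too.

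Finally, $r^\beta u_*$ solves $\p_rf=\frac\kappa2f''-\beta H_I'f$ on $\T$, and $H_I'=O(e^{-r})$. Hence its $L^2$ norm stays bounded as $r\to\infty$, and its mean converges locally uniformly to a holomorphic function $n(\kappa)$. For real $\kappa$, $u$ is a positive multiple of $u_*$ and $r^\beta u\to1$. Thus $n(\kappa)>0$ and $u=u_*/n(\kappa)$, which is analytic near $\kappa_0$.
\end{proof}

\end{document}
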